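\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\Omega}
\newcommand{\mc}{\mathcal}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Slice regular functions and the singularities\\ of orthogonal complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the singularities of orthogonal complex structures on domains of $\rr^4=\hh$, when they are confined to a closed set of zero capacity, such as a union of smooth curves and surfaces. A nonempty singular set is necessarily a single point or a real analytic curve. In the first case, the structure is conformally constant. In the second case, near each singular point, it is the image of the standard structure on $\hh\setminus\rr$ under a slice regular function. The same holds for all weak solutions of locally finite energy. It follows that, up to conformal transformations, only two orthogonal complex structures exist on complements of closed subsets of $\rr^4$ of zero capacity.
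\end{abstract}


\section{Introduction}

This work shows that slice regular functions account for all one-dimensional singularities of orthogonal complex structures in $\rr^4$, and it classifies the structures defined outside a small closed set.

Quaternionic slice regular functions were introduced in~\cite{advances} and recast in terms of stem functions in~\cite{perotti}. The article~\cite{division} studied them as maps of a division algebra to itself, proving an open mapping theorem and describing their singularities. One of the main reasons for studying these maps, explicit in the sequel~\cite{eight}, comes from geometry. An \emph{orthogonal complex structure} (OCS) on an open subset of $\rr^4$ is an integrable almost complex structure for which the Euclidean metric is Hermitian. The slices of $\hh$ define an OCS $\JJ$ on $\hh\setminus\rr$, and it was discovered in~\cite{twistor} that injective slice regular functions carry $\JJ$ to other OCSs.

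Locally, OCSs abound. On the complement $\rr^4\setminus\Lambda$ of a small closed set they are rare. Wood~\cite{wood} proved that they are constant if $\Lambda$ is empty. Salamon and Viaclovsky~\cite{sv} proved that they are conformally constant if $\Lambda$ has zero length, and that $\JJ$ is the only further example, up to conformal transformations, if $\Lambda$ is a line or a circle. This left the problem of classifying OCSs for other sets $\Lambda$ of dimension one. The work~\cite{twistor} addressed it with slice regular functions and studied the case of a parabola. Further developments can be found in~\cite{altavillatwistor}, and further results on removable singularities in~\cite{chirka}.

We solve this problem for every closed set of zero Newtonian capacity, in particular for every closed set of $\sigma$-finite two-dimensional Hausdorff measure. The solution comes from a local result, theorem~\ref{thm:main}. If an OCS $J$ is defined off such a set $\Lambda$ near a point $x_0\in\Lambda$, then there are exactly three possibilities:
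\begin{itemize}
\item $J$ extends analytically across $x_0$;
\item $J$ is the image of a constant structure under a M\"obius transformation taking $\infty$ to $x_0$;
\item $J$ is the image of $\JJ$ under an injective slice regular function $f(x)=x_0+\sum_{n\geq1}x^na_n$.
\end{itemize}
No regularity is assumed on $\Lambda$, and no bound on $J$ near $\Lambda$. Thus, slice regularity can be recovered from the conformal geometry of $\rr^4$ alone.

Section~\ref{sec:preliminaries} recalls the twistor description of OCSs and of slice regular functions.

In Section~\ref{sec:energy}, we prove that every OCS satisfies a universal inequality of Hardy type. As a consequence, it has finite energy near any set of zero capacity.

Section~\ref{sec:graphs} is devoted to graphs in twistor space. The graph of an OCS may have a boundary lying over $\Lambda$, so that removability theorems for analytic sets do not apply to it. We show that this boundary always cancels against that of the graph of $-J$. The two graphs then form a complex hypersurface.

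Section~\ref{sec:singularities} contains the local classification. It also shows that every real analytic curve occurs as a singular set and determines the structure up to sign.

Section~\ref{sec:global} contains the global classification. Within the class of structures of locally finite energy, both classifications hold whenever $\Lambda$ has zero three-dimensional measure, and an example shows that this threshold is sharp. We do not know whether the energy assumption can be dropped for all sets of zero three-dimensional measure.


\section{Preliminaries}\label{sec:preliminaries}

We identify $\rr^4$ with the algebra $\hh$ of quaternions, oriented by $1,i,j,k$. The conjugate of $x$ is $x^c$, the scalar product is $\langle x,y\rangle=\re(xy^c)$, and $[x,y]:=xy-yx$. We set $\s:=\{I\in\hh\,|\,I^2=-1\}$, $\cc_I:=\rr+\rr I$ and $\cc:=\cc_i$. The orthogonal linear complex structures inducing the given orientation are the maps $v\mapsto Iv$ with $I\in\s$.

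The following facts about twistor space are standard, see~\cite{ahs,sv,twistor}. Regard $\hh^2$ as a left vector space over $\cc$, with projectivization $\CP^3$, and set
\[
\pi[u:u']:=u^{-1}u'\in\hh\cup\{\infty\},\qquad\sigma[u:u']:=[ju:ju']\,.
\]
The involution $\sigma$ is antiholomorphic and has no fixed point. The $\sigma$-invariant projective lines are exactly the \emph{fibres} $L_x:=\pi^{-1}(x)$. The map $[u:u']\mapsto(u^{-1}u',u^{-1}iu)$ identifies $\CP^3\setminus L_\infty$ with $\hh\times\s$. Under this identification, $\sigma(x,I)=(x,-I)$, and the complex structure at $(x,I)$ is
\begin{equation}\label{eq:structure}
(v,w)\mapsto(Iv,Iw),\qquad v\in\hh,\quad w\in T_I\s=\cc_I^\perp\,.
\end{equation}

Let $\OO\subseteq\hh$ be open and let $J:\OO\to\s$ be of class $C^1$. The almost complex structure $v\mapsto J(x)v$ is integrable if, and only if,
\begin{equation}\label{eq:ocs}
dJ(Jv)=J\,dJ(v)\qquad\text{for all }v\in\hh\,.
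\end{equation}
In this case we call $J$ an OCS. By~\eqref{eq:structure}, the equation says that the graph of $J$ is a complex surface in $\hh\times\s$. In particular, $J$ is real analytic. The right action of $GL(2,\hh)$ on $\hh^2$ induces projective transformations commuting with $\sigma$. They cover the M\"obius transformations $M$ of $\hh\cup\{\infty\}$, and they take the graph of $J$ to the graph of the push-forward $M_*J$.

\begin{example}\label{ex:planes}
The projective planes containing $L_\infty$ are the closures of the graphs of the constant structures. The planes containing $L_0$ are the sets $\{[u:u']\,|\,u'\in\cc w\}$ with $w\neq0$. They are the closures of the graphs of the structures
\[
x\mapsto xKx^{-1}\quad(x\neq0),\qquad K=w^{-1}iw\in\s\,.
\]
\end{example}

Let $\hh_\cc=\hh+\iota\hh$ be the complexification of $\hh$. For $F=a+\iota b$, we set $\overline F:=a-\iota b$ and
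\[
L_F:=\{[u:ua+iub]\,|\,u\neq0\}=\{(a+Ib,I)\,|\,I\in\s\}\,.
\]
The maps $u\mapsto ua+iub$ are all the $\cc$-linear endomorphisms of $\hh$. Hence, $F\mapsto L_F$ is a holomorphic parametrization of the lines disjoint from $L_\infty$. Moreover, $\sigma(L_F)=L_{\overline F}$.

Let $D$ be an open subset of the complex plane, invariant under conjugation. A holomorphic map $F=F_1+\iota F_2:D\to\hh_\cc$ with $F(\overline z)=\overline{F(z)}$ is the \emph{stem function} of the \emph{slice regular function}
\[
f(\alpha+\beta I):=F_1(\alpha+\iota\beta)+IF_2(\alpha+\iota\beta)
\]
on $\OO_D:=\{\alpha+\beta I\,|\,\alpha+\iota\beta\in D,\ I\in\s\}$, see~\cite{perotti}. If $D$ is connected, $\OO_D$ is called a \emph{slice domain}. If $D$ is a disc centred at $0$, then $F(z)=\sum_nz^na_n$ and $f(x)=\sum_nx^na_n$, with $a_n\in\hh$. The next construction is due to~\cite{twistor}.

\begin{proposition}\label{prop:pushforward}
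Let $f$ be a slice regular diffeomorphism of $\OO_D$ onto an open subset of $\hh$. Then
\[
J_f(f(\alpha+\beta I)):=I\qquad(\beta>0)
\]
defines an OCS on $f(\OO_D\setminus\rr)$. Its graph is the union of the lines $L_{F(\alpha+\iota\beta)}$ with $\beta>0$.
\end{proposition}

\begin{proof}
The graph is parametrized by the holomorphic map $(z,[u])\mapsto[u:uF_1(z)+iuF_2(z)]$. This map is an immersion, because its composition with $\pi$ is a diffeomorphism.
\end{proof}

The identity function yields the structure $\JJ(x):=\im(x)/|\im(x)|$ on $\hh\setminus\rr$, and in general $J_f=f_*\JJ$. The graph of $\JJ$ lies in the smooth quadric
\begin{equation}\label{eq:quadric}
\mc Q:=\{[u:u']\,|\,u,u'\text{ are linearly dependent over }\cc\}\,,
\end{equation}
which contains the fibres over $\rr\cup\{\infty\}$.

A Borel set $\Lambda\subseteq\hh$ is \emph{polar} if it has zero Newtonian capacity. This means that for each compact $C\subseteq\Lambda$ there exist functions $\chi_n\in C_c^\infty(\hh)$, equal to $1$ near $C$, with $0\leq\chi_n\leq1$ and $\int|d\chi_n|^2\to0$. By Sobolev's inequality, $\chi_n\to0$ in $L^4$. Countable unions of polar sets are polar, and so are Borel sets of finite Hausdorff measure $\mc H^2$, see~\cite[\S4.7]{evans}.

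We will use two classical results, due respectively to King~\cite{king} and to Kodaira~\cite{kodaira}.

\begin{theorem}\label{thm:king}
Let $T$ be a closed, locally rectifiable current with integer multiplicities on a complex manifold. Suppose that almost all of its tangent spaces are complex $k$-planes with their natural orientation. Then $T$ is a locally finite sum of irreducible $k$-dimensional analytic sets, with positive integer coefficients.
\end{theorem}

\begin{theorem}\label{thm:kodaira}
Let $L$ be a smooth rational curve with trivial normal bundle in a complex surface. Then $L$ is the central fibre of a proper holomorphic submersion from a neighbourhood of $L$ onto a disc.
\end{theorem}

\subsection*{Convention}
Throughout, $U$ denotes an open subset of $\hh$. All structures induce the standard orientation. Those inducing the opposite one are reduced to this case by the isometry $x\mapsto x^c$.


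\section{Energy of orthogonal complex structures}\label{sec:energy}

In this section, we bound the energy $\int|dJ|^2$ of an arbitrary OCS. We start from an identity that is the flat case of a known formula for the Lee form of a Hermitian surface, see~\cite{gauduchon}. We include a short quaternionic proof.

\begin{lemma}\label{lem:riccati}
Let $J$ be an OCS on $\OO$. There is a unique real analytic map $p:\OO\to\hh$ such that $dJ(v)=[vp,J]$ for all $v\in\hh$. It satisfies
\[
|dJ|^2=8|p|^2,\qquad\dv(p^c)=2|p|^2\,.
\]
\end{lemma}

\begin{proof}
Let $e_0,\ldots,e_3$ be an orthonormal basis of $\hh$. At each point, the real linear maps $\hh\to\cc_J^\perp$ commuting with left multiplication by $J$ form a space of real dimension $4$. This space contains $dJ$ by~\eqref{eq:ocs}. It also contains $v\mapsto[vp,J]$ for each $p\in\hh$. If $q_\perp$ denotes the component of $q$ in $\cc_J^\perp$, then $[q,J]=2q_\perp J$, whence
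\[
\sum_m|[e_mp,J]|^2=4\sum_m|(e_mp)_\perp|^2=8|p|^2\,.
\]
Thus, the maps $v\mapsto[vp,J]$ are distinct and fill the whole space. This proves all statements except the last equality.

For constant $v,w\in\hh$, we have $\partial_w\partial_vJ=[v\,\partial_wp,J]+[vp,[wp,J]]$. This expression is symmetric in $v$ and $w$. By the Jacobi identity, the quaternion
\[
v\,\partial_wp-w\,\partial_vp+[vp,wp]=vE(w)-wE(v),\qquad E(v):=\partial_vp+pvp\,,
\]
commutes with $J$, so it lies in $\cc_J$. Fix a point, choose $K\in\s$ orthogonal to $J$ and set $b(v,w):=\re(vE(w))$. Since $\re(Kq)=0$ for all $q\in\cc_J$, we obtain $b(Kv,w)=b(Kw,v)$. The choice $w=Kv$ gives
\[
b(Kv,Kv)=-b(v,v)\,.
\]
As $Ke_0,\ldots,Ke_3$ is another orthonormal basis, the trace of $b$ vanishes. Using $\sum_me_mpe_m=-2p^c$, we conclude that
\[
0=\sum_m\re(e_m\,\partial_{e_m}p)+\sum_m\re(e_mpe_mp)=\dv(p^c)-2|p|^2\,.\qedhere
\]
\end{proof}

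\begin{theorem}\label{thm:hardy}
Let $\Lambda$ be a relatively closed polar subset of $U$ and let $J$ be an OCS on $U\setminus\Lambda$. Then $J\in W^{1,2}_{\rm loc}(U)$ and
\begin{equation}\label{eq:hardy}
\int_U|dJ|^2\varphi^2\leq8\int_U|d\varphi|^2\qquad\text{for all }\varphi\in C_c^\infty(U)\,.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the support of $\varphi$ is disjoint from $\Lambda$. By lemma~\ref{lem:riccati},
\[
\int|p|^2\varphi^2=\frac12\int\dv(p^c)\,\varphi^2=-\int\varphi\,d\varphi(p^c)\leq\Big(\int|p|^2\varphi^2\Big)^{1/2}\Big(\int|d\varphi|^2\Big)^{1/2},
\]
which gives~\eqref{eq:hardy}.

In general, take functions $\chi_n$ as in the definition of polar set, for $C=\Lambda\cap\operatorname{supp}\varphi$. The functions $\varphi_n:=(1-\chi_n)\varphi$ are supported away from $\Lambda$ and converge to $\varphi$ in $W^{1,2}$. Passing to a subsequence that converges almost everywhere, we obtain~\eqref{eq:hardy} from Fatou's lemma. Moreover, the smooth maps $\varphi_nJ$ are bounded in $W^{1,2}$ and converge to $\varphi J$ in $L^2$. Hence, $\varphi J\in W^{1,2}$.
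\end{proof}

This leads us to a wider class of structures, for which no continuity is assumed anywhere.

\begin{definition}
A \emph{weak OCS} on $U$ is a map $J:U\to\s$ of class $W^{1,2}_{\rm loc}$ that satisfies~\eqref{eq:ocs} almost everywhere.
\end{definition}

\begin{corollary}\label{cor:weak}
Let $\Lambda$ be relatively closed in $U$ and let $J$ be an OCS on $U\setminus\Lambda$. Then $J$ is a weak OCS on $U$ under either of the following assumptions:
\begin{enumerate}
\item[(a)] $\Lambda$ is polar;
\item[(b)] $\mc H^3(\Lambda)=0$ and $\int_{C\setminus\Lambda}|dJ|^2<\infty$ for every compact $C\subseteq U$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case {\it (a)} is theorem~\ref{thm:hardy}. In case {\it (b)}, almost every straight line parallel to a coordinate axis misses $\Lambda$. Integration by parts along these lines shows that $dJ$ is the distributional differential of $J$ on $U$.
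\end{proof}


\section{Graphs of orthogonal complex structures}\label{sec:graphs}

This section associates a complex hypersurface to each weak OCS. For smooth structures, the divisor formed by the graphs of $J$ and $-J$ was studied in~\cite{pontecorvo}, and extension of analytic sets is the method of~\cite{sv}. The two claims in the next proof reproduce a known property of graphs of Sobolev maps into the $2$-sphere, see~\cite{gms}. A related regularity theorem, for holomorphic maps from a four-manifold with a \emph{smooth} almost complex structure, is proven in~\cite{riviere}.

We denote a divisor and its support by the same letter.

\begin{theorem}\label{thm:divisor}
Let $J$ be a weak OCS on $U$. There is a $\sigma$-invariant effective divisor $Y$ in $U\times\s$ with the following properties.
\begin{enumerate}
\item For almost every $x\in U$, the fibre $L_x$ meets $Y$ exactly at $(x,J(x))$ and $(x,-J(x))$, with multiplicity one at each point.
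\item If $B\subseteq U$ is an open ball, every projective line in $B\times\s$ either lies in $Y$ or meets $Y$ at exactly two points, counted with multiplicity.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\gamma(x):=(x,J(x))$. For each compactly supported smooth $4$-form $\omega$ on $U\times\s$, let
\[
G(\omega):=\int_U\gamma^*\omega\,.
\]
Since $\s$ has dimension $2$, the integrand is bounded by a constant times $(1+|dJ|^2)\sup|\omega|$. Thus, $G$ is a current of locally finite mass.

By the Lipschitz approximation theorem for Sobolev maps~\cite[\S6.6]{evans}, $U$ is, up to a null set, a countable disjoint union of compact sets on which $J$ is Lipschitz. The current $G$ is the sum of the images of these sets under $\gamma$, so it is locally rectifiable with integer multiplicities. By~\eqref{eq:structure} and~\eqref{eq:ocs}, its tangent spaces are complex $2$-planes with their natural orientation. The same is true for $\sigma_*G$, because an antilinear isomorphism between complex $2$-planes preserves the orientation. We will show that
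\[
T:=G+\sigma_*G
\]
is closed. Let $\eta$ be a compactly supported smooth $3$-form on $U\times\s$. Write $\eta=\eta_0+\eta_1+\eta_2$, where $\eta_m$ has degree $m$ in the directions of $\s$.

\medskip\noindent{\bf Claim 1.} {\em If $\eta_2=0$, then $G(d\eta)=0$.}

\noindent{\bf Proof.} Extend $\eta$ to $U\times\im\hh$ by radial projection and a radial cutoff. Then $d\eta$ has degree at most $2$ in the directions of $\im\hh$. By mollification, there are smooth maps $J_n$ with values in $\im\hh$ that converge to $J$, in $W^{1,2}$ and almost everywhere, near $\pi(\operatorname{supp}\eta)$. For $\gamma_n(x):=(x,J_n(x))$, Stokes' theorem gives $\int\gamma_n^*d\eta=0$. The integrand is a polynomial of degree at most $2$ in $dJ_n$, whose coefficients are bounded continuous functions of $(x,J_n(x))$. Hence, it converges to $\gamma^*d\eta$ in $L^1$. {\tiny$\blacksquare$}

\medskip\noindent{\bf Claim 2.} {\em Write $\eta_2=\sum_{m=0}^3dx_m\wedge\mu_m$, where each $\mu_m$ is a $2$-form on $\s$ depending on $x$. If $\int_\s\mu_m=0$ for all $m$ and $x$, then $G(d\eta)=0$.}

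\noindent{\bf Proof.} The Green operator of $\s$ provides $1$-forms $\lambda_m$ on $\s$ with $d_\s\lambda_m=\mu_m$, which depend smoothly on $x$ and vanish for $x$ outside a compact subset of $U$. The form $\eta+d\big(\sum_mdx_m\wedge\lambda_m\big)$ has the same differential as $\eta$ and satisfies the hypothesis of Claim~1. {\tiny$\blacksquare$}

\medskip
The antipodal map reverses the orientation of $\s$. Therefore, for every $\eta$, the form $\eta+\sigma^*\eta$ satisfies the hypothesis of Claim~2, and
\[
T(d\eta)=G\big(d(\eta+\sigma^*\eta)\big)=0\,.
\]
By theorem~\ref{thm:king}, $T$ is the current of integration over an effective divisor $Y$. This divisor is $\sigma$-invariant, because $\sigma_*T=T$.

The singular points of the support of $Y$ project to a null subset of $U$. By Sard's theorem, almost every fibre meets the support only at smooth points, and transversally. At such points, $\pi$ preserves the orientation, by~\eqref{eq:structure}. Let $m(y)$ denote the multiplicity of $Y$ at $y$. If we evaluate $T$ on $\psi\,dx_0\wedge\cdots\wedge dx_3$, for $\psi\in C_c^\infty(U\times\s)$, the area formula yields
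\[
\int_U\big(\psi(x,J(x))+\psi(x,-J(x))\big)\,dx=\int_U\sum_{y\in Y\cap L_x}m(y)\psi(y)\,dx\,.
\]
Since $\psi$ is arbitrary, property {\it 1} follows.

In particular, the line bundle $\mc O(Y)$ has degree $2$ on some fibre over $B$. Every line in $B\times\s$ is the graph of a map $\s\to B$, so it is homotopic to that fibre within $B\times\s$. Thus, $\mc O(Y)$ has degree $2$ on it, which is property {\it 2}.
\end{proof}

The structure can be recovered from its divisor as follows.

\begin{lemma}\label{lem:sign}
Let $J$ and $Y$ be as in theorem~\ref{thm:divisor}. Let $\widetilde J$ be an OCS on a connected open set $V\subseteq U$, whose graph lies in $Y$. Then either $J=\widetilde J$ almost everywhere in $V$, or $J=-\widetilde J$ almost everywhere in $V$.
\end{lemma}

\begin{proof}
The function $\varepsilon:=\langle J,\widetilde J\rangle$ belongs to $W^{1,2}_{\rm loc}(V)$, and $\varepsilon^2=1$ almost everywhere by property {\it 1}. Hence, $d\varepsilon=0$ and $\varepsilon$ is constant.
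\end{proof}


\section{Singularities of orthogonal complex structures}\label{sec:singularities}

We now come to the main result. It should be compared with the classification of the singularities of slice regular functions in~\cite{division}. Those functions can have essential singularities along $2$-spheres. Nothing similar happens for OCSs, because $2$-spheres are polar.

\begin{definition}
Let $J$ be a weak OCS on $U$. A point of $U$ is \emph{regular} if, in some neighbourhood of it, $J$ coincides almost everywhere with an OCS. The remaining points form the \emph{singular set} $\Sigma(J)$.
\end{definition}

On $U\setminus\Sigma(J)$, we always choose the real analytic representative of $J$.

\begin{theorem}[Classification of singularities]\label{thm:main}
Let $J$ be a weak OCS on $U$: for instance, an OCS defined outside a relatively closed polar subset of $U$. For each $x_0\in U$, exactly one of the following holds.
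\begin{enumerate}
\item The point $x_0$ is regular.
\item There exists $K\in\s$ such that $J(x)=(x-x_0)K(x-x_0)^{-1}$ for all $x\neq x_0$ near $x_0$.
\item There exists a slice regular diffeomorphism $f(x)=x_0+\sum_{n\geq1}x^na_n$ of a ball $B(0,r)$ onto a neighbourhood of $x_0$ such that $J=f_*\JJ$ in $f(B(0,r)\setminus\rr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case {\it 2}, the point $x_0$ is isolated in $\Sigma(J)$. In case {\it 3}, the map $J$ has no limit at any point of the arc $f((-r,r))$. Thus, the three cases exclude each other.

We may assume $x_0=0$. Choose $B=B(0,R)\subseteq U$, let $Y$ be the divisor of theorem~\ref{thm:divisor} and set $L:=L_0$.

Suppose first that $L\not\subseteq Y$. The intersection $L\cap Y$ has total multiplicity $2$ and is invariant under $\sigma$, which has no fixed point. Hence, it consists of two distinct points of multiplicity one. At each of them, $Y$ is smooth and transverse to $L$, so it is locally the graph of an OCS defined near $0$. By lemma~\ref{lem:sign}, we are in case {\it 1}.

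From now on, suppose that $L\subseteq Y$. Let $s$ be a holomorphic section of $\mc O(Y)$ with divisor $Y$. The normal bundle of $L$ in $\CP^3$ is $\mc O(1)\oplus\mc O(1)$, while $\mc O(Y)$ has degree $2$ on $L$. Therefore, the differential of $s$ along $L$ is a homomorphism
\begin{equation}\label{eq:ds}
ds:\mc O(1)\oplus\mc O(1)\longrightarrow\mc O(2)\,,
\end{equation}
that is, a pair of linear forms on $L$. Its zero set is empty, a single point, or all of $L$. This zero set consists of the points of $L$ where $Y$ has multiplicity at least $2$. It is therefore $\sigma$-invariant, and it cannot be a single point. Two possibilities remain.

\medskip\noindent{\bf First possibility: $ds$ vanishes identically on $L$.}
Choose $y=(x,I)\in Y$ with $0<|x|<R$. For $I'\in\s\setminus\{I\}$, the line through $y$ and $(0,I')$ is
\[
\big\{\big((H-I')(I-I')^{-1}x,\,H\big)\,\big|\,H\in\s\big\}\,.
\]
The first component has modulus at most $2|x|/|I-I'|$. Hence, the line lies in $B\times\s$ for all $I'$ close to $-I$. It meets $Y$ at $y$, and with multiplicity at least $2$ at $(0,I')$. By property {\it 2} of theorem~\ref{thm:divisor}, it lies in $Y$.

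Consequently, $Y$ contains a nonempty open subset of the plane $P$ spanned by $y$ and $L$. By example~\ref{ex:planes}, the graph of a structure $x\mapsto xKx^{-1}$ over $B\setminus\{0\}$ is dense in the complex manifold $P\cap(B\times\s)$. This manifold is thus connected, and it lies in $Y$ by the identity principle. By lemma~\ref{lem:sign}, we are in case {\it 2}, possibly after replacing $K$ with $-K$.

\medskip\noindent{\bf Second possibility: $ds$ vanishes nowhere on $L$.}
Then $Y$ is a smooth surface near $L$. The normal bundle of $L$ in $Y$ is the kernel of~\eqref{eq:ds}. It has degree $0$, so it is trivial. By theorem~\ref{thm:kodaira}, there is a proper holomorphic submersion $\rho$ from a neighbourhood $Y'$ of $L$ in $Y$ onto a disc $D$, with $\rho^{-1}(0)=L$. The curves $\rho^{-1}(z)$ are homologous to $L$ in $\CP^3$, so they are lines:
\[
\rho^{-1}(z)=L_{F(z)}
\]
for a holomorphic map $F:D\to\hh_\cc$ with $F(0)=0$. We have $F'(0)\neq0$, because the level sets of a submersion move with nonzero normal velocity.

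For $z$ close to $0$, the curve $\sigma(L_{F(z)})$ is compact, connected and contained in $Y'$, so $\rho$ is constant on it. Thus, $\sigma$ induces a germ of antiholomorphic involution of $D$ fixing $0$. We choose a coordinate in which this involution is $z\mapsto\overline z$, and we shrink $D$ to a round disc. Since $\sigma(L_F)=L_{\overline F}$, we obtain
\[
F(\overline z)=\overline{F(z)}\,.
\]
In other words, $F$ is the stem function of a slice regular function $f(x)=\sum_{n\geq1}x^na_n$ with $a_1\neq0$. The differential of $f$ at $0$ is $v\mapsto va_1$. Hence, $f$ restricts to a diffeomorphism of some ball $B(0,r)$ onto a neighbourhood of $0$ in $U$.

By proposition~\ref{prop:pushforward}, the graph of $J_f$ lies in $Y$. As $B(0,r)\setminus\rr$ is connected, lemma~\ref{lem:sign} gives $J=J_f$ or $J=-J_f$ in $f(B(0,r)\setminus\rr)$. Replacing $f(x)$ with $f(-x)$ changes the sign of $J_f$. Either way, we are in case {\it 3}.
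\end{proof}

\begin{corollary}\label{cor:singularset}
Let $J$ be a weak OCS on a connected open set $U$. If $\Sigma(J)$ is not empty, then either it is a real analytic one-dimensional submanifold of $U$, or it is a single point $x_0$. In the latter case, $J(x)=(x-x_0)K(x-x_0)^{-1}$ throughout $U\setminus\{x_0\}$.
\end{corollary}

\begin{proof}
By theorem~\ref{thm:main}, the relatively closed set $\Sigma(J)$ is locally a point or a real analytic arc. Hence, it has measure zero and its complement is connected. If case {\it 2} occurs at some point, the formula propagates to $U\setminus\Sigma(J)$ by analyticity, and no other point is singular.
\end{proof}

\begin{example}
Let $\Lambda$ be a smooth curve, relatively closed in $U$, that contains no real analytic arc. Every OCS on $U\setminus\Lambda$ that is nowhere conformally constant extends analytically to $U$.
\end{example}

Analyticity is the only local restriction on a singular curve.

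\begin{proposition}\label{prop:curves}
Let $\Gamma$ be a connected, embedded real analytic curve in $\hh$. There is a weak OCS on a neighbourhood of $\Gamma$ whose singular set is $\Gamma$. Its germ along $\Gamma$ is unique up to sign.
\end{proposition}

\begin{proof}
Orient $\Gamma$ and fix $x_0\in\Gamma$. A regular, positively oriented parametrization $t\mapsto x_0+\sum_{n\geq1}t^na_n$ of $\Gamma$ extends to a slice regular diffeomorphism $f$ near $0$. Let $g$ arise from another such parametrization. The stem functions of $f$ and $g$ differ by composition with a holomorphic germ $\phi$, real on $\rr$, with $\phi(0)=0$ and $\phi'(0)>0$. Since $\phi$ preserves the upper half-plane near $0$, we have $J_g=J_f$ near $x_0$.

Thus, the germs of the structures $J_f$ depend only on the oriented curve. They glue to a structure on $V\setminus\Gamma$, for some open neighbourhood $V$ of $\Gamma$ in which $\Gamma$ is closed. This structure is a weak OCS on $V$ by corollary~\ref{cor:weak}. By theorem~\ref{thm:main}, any weak OCS with singular set $\Gamma$ is locally of this form, for one of the two orientations. Uniqueness follows because $\Gamma$ is connected.
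\end{proof}


\section{Global orthogonal complex structures}\label{sec:global}

The next result subsumes the theorem of~\cite{wood} on $\rr^4$ and both Liouville-type theorems of~\cite{sv}. The last step of its proof recovers the conformal equivalence of all smooth $\sigma$-invariant quadrics, which is due to~\cite{sv}.

\begin{theorem}[Liouville theorem]\label{thm:global}
Let $J$ be a weak OCS on $\hh$: for instance, an OCS on the complement of a closed polar set. Then one of the following holds:
\begin{enumerate}
\item $J$ is constant;
\item $J(x)=(x-x_0)K(x-x_0)^{-1}$ for some $x_0\in\hh$ and $K\in\s$;
\item $J=M_*\JJ$ for some M\"obius transformation $M$.
\end{enumerate}
In particular, $\Sigma(J)$ is empty, a point, a straight line or a round circle.
\end{theorem}

\begin{proof}
The support of the divisor $Y$ is an analytic set of pure dimension $2$ in $\CP^3\setminus L_\infty$, while $L_\infty$ has dimension $1$. By the theorems of Remmert--Stein and Chow, its closure $\overline Y$ is an algebraic surface. Almost every fibre meets it transversally at two points, so it is a quadric, and not a double plane. Its singular locus is a $\sigma$-invariant projective subspace of dimension at most $1$. It is therefore empty or a fibre.

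If the singular locus is a fibre, then $\overline Y$ consists of two planes through it. Example~\ref{ex:planes} and lemma~\ref{lem:sign} give case {\it 1} or case {\it 2}.

Now suppose that $\overline Y$ is smooth. It must contain a fibre. Otherwise, every fibre would meet it transversally at two points exchanged by $\sigma$, and $\overline Y$ would be a connected double covering of the $4$-sphere. The involution $\sigma$ preserves the ruling of $\overline Y$ that includes this fibre. It acts on the ruling as an antiholomorphic involution of $\CP^1$ with a fixed point, hence with a circle of fixed points. Thus, $\overline Y$ contains three distinct fibres.

Choose a M\"obius transformation $M$ taking $0,1,\infty$ to their base points. Three pairwise disjoint lines lie on a unique quadric, so $\overline Y$ is the image of the quadric~\eqref{eq:quadric} under the lift of $M$. Hence, it contains the graph of $M_*\JJ$, and lemma~\ref{lem:sign} gives $J=\pm M_*\JJ$. The sign can be changed by replacing $M(x)$ with $M(-x)$.
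\end{proof}

\begin{example}
Let $\Lambda$ be a parabola, an embedded smooth closed curve other than a round circle, or a compact smooth surface containing no round circle. Every OCS on $\rr^4\setminus\Lambda$ is conformally constant.
\end{example}

Theorem~\ref{thm:global} also constrains the values omitted by injective slice regular functions.

\begin{corollary}
Let $f$ be an injective slice regular function on a slice domain $\OO$. If $\hh\setminus f(\OO)$ is polar, then $f(\OO\cap\rr)$ lies on a straight line or on a round circle.
\end{corollary}

\begin{proof}
The real differential of an injective slice regular function is everywhere invertible~\cite{twistor,altavilladifferential}. Hence, $J_f$ is an OCS outside the closed polar set $(\hh\setminus f(\OO))\cup f(\OO\cap\rr)$. Its singular set contains $f(\OO\cap\rr)$, and theorem~\ref{thm:global} applies.
\end{proof}

By corollary~\ref{cor:weak}, theorems~\ref{thm:main} and~\ref{thm:global} cover all OCSs of locally finite energy defined outside a closed set with $\mc H^3(\Lambda)=0$. The following version of the classical Kerr congruence shows that this condition cannot be relaxed to local finiteness of $\mc H^3$ on $\Lambda$.

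\begin{example}
Consider the slice regular function $f(x):=x+\JJ(x)k$ on $\hh\setminus\rr$. For $\beta>0$ and $I=I_1i+I_2j+I_3k\in\s$,
\[
f(\alpha+\beta I)=(\alpha-I_3)+(\beta I_1+I_2)i+(\beta I_2-I_1)j+\beta I_3k\,.
\]
For fixed $\beta$, the imaginary part $x_1i+x_2j+x_3k$ of this expression runs once over the ellipsoid
\[
\frac{x_1^2+x_2^2}{\beta^2+1}+\frac{x_3^2}{\beta^2}=1\,.
\]
These ellipsoids foliate the complement in $\im\hh$ of the disc $\Delta:=\{x_1i+x_2j\,|\,x_1^2+x_2^2\leq1\}$. Thus, $f$ is a diffeomorphism onto the complement of the three-dimensional set $\Lambda:=\rr+\Delta$, and $J_f$ is an OCS there.

The graph of $J_f$ lies in the image of $\mc Q$ under the projective transformation $(x,I)\mapsto(x+Ik,I)$, so it has finite volume over bounded sets. Its volume element is $(1+\frac12|dJ_f|^2)\,dx$, whence $J_f$ has finite energy on bounded sets. However, the $k$-component of $J_f$ has the limits $\pm(1-x_1^2-x_2^2)^{1/2}$ on the two sides of $\Lambda$. Therefore, $J_f$ does not extend continuously to a neighbourhood of any point of $\Lambda$.
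\end{example}


\end{document}
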